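\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cof}{\mathfrak{a}}
\newcommand{\sai}{\mathfrak{s}}
\newcommand{\Top}{\textup{Top}}
\newcommand{\Der}{\textup{Der}}
\newcommand{\Ann}{\textup{Ann}}
\newcommand{\ord}{\textup{ord}}

\begin{document}

\title{\bf On the Saito number of hypersurface singularities.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{Saito number} of a hypersurface germ is the least order of a vector field tangent to it. Genzmer and Hernandes conjectured that the Saito numbers of the plane curves in an equisingularity class fill an interval. We prove the same statement in higher dimension for the class of every Brieskorn--Pham singularity in $n\geq 3$ variables, and of every invertible polynomial in $n\geq4$ variables. For $x_1^{a_1}+\cdots+x_n^{a_n}$ with $3\leq a_1\leq\cdots\leq a_n$ the interval is $[1,a_1-1]$, except for ordinary multiple points of surfaces, where it is $[1,a_1-2]$. We also show that every Gorenstein ideal of finite colength is the ideal of cofactors of a Saito module.
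\end{abstract}

{\small\textbf{\textit{MSC 2020 --}} 32S25 ; 32S65, 14B05, 13E10}

\section*{Introduction}

Let $f\in\OO=\C\{x_1,\ldots,x_n\}$, $n\geq 2$, define an isolated singularity of multiplicity $\nu\geq2$. Following K. Saito \cite{Saito80}, one attaches to it the module $\Der(-\log f)$ of the vector fields $\theta$ such that $\theta(f)\in(f)$. We call it the \emph{Saito module} of $f$, and we call
\[
\sai(f)=\min_{\theta\in\Der(-\log f)}\ord(\theta)
\]
the \emph{Saito number} of $f$. Here $\ord(\theta)$ is the least order of vanishing of a coefficient of $\theta$. One always has $1\leq\sai(f)\leq\nu-1$. We are interested in the values of this analytic invariant on the equisingularity class $\Top(f)$, that is, on the set of germs joined to $f$ by a family with constant Milnor number.

For plane curves much is known. Genzmer \cite{Genzmer22,Genzmer24} showed that the Saito number of a generic curve of the class is $\lfloor\nu/2\rfloor$ or $\nu/2-1$, and used this in his work on Zariski's moduli problem. Genzmer and Hernandes \cite{GH} gave an algorithm for the minimum on a class. They proved that all the integers from $1$ to $\lfloor a/2\rfloor$ occur in the class of $y^a-x^b$, $2\leq a<b$, and they conjectured that no class of plane curves has a gap.

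Their proofs use the freeness of the Saito module and Saito's criterion, which are not available for isolated singularities in three or more variables. In that range, logarithmic vector fields have been studied mainly in connection with quasi-homogeneity and with indices \cite{Saito71,MS,LZ}, and with the Tjurina numbers and moduli of semi-quasi-homogeneous germs \cite{Wahl,LP,GHP}. We know of no earlier description of the range of the Saito number in higher dimension, and this is the subject of the present article.

Our substitute for a Saito basis is the ideal $\cof(f)$ of the \emph{cofactors} $\theta(f)/f$. Its colength is the difference $\mu-\tau$ of the Milnor and Tjurina numbers, and it is a Gorenstein ideal unless it is the unit ideal. In the first section we show that it is subject to no other restriction. We write $\mm$ for the maximal ideal of $\OO$.

\begin{maintheorem}\label{THEO1}
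Let $\cof\subset\OO$ be a Gorenstein ideal containing $\mm^{c+1}$, and let $p$ be any quasi-homogeneous isolated singularity of multiplicity at least $c+5$. Then there exists $f\in\Top(p)$ such that $\cof(f)=\cof$.
\end{maintheorem}

In the second section we turn to Saito numbers. Recall that a quasi-homogeneous isolated singularity is \emph{invertible} if it is a sum, in separate variables, of polynomials of Fermat, chain or loop type \cite{KS}:
\[
x_1^{a},\qquad x_1^{a_1}x_2+\cdots+x_{r-1}^{a_{r-1}}x_r+x_r^{a_r},\qquad x_1^{a_1}x_2+\cdots+x_{r-1}^{a_{r-1}}x_r+x_r^{a_r}x_1 .
\]

\begin{maintheorem}\label{THEO2}
Let $p$ be a quasi-homogeneous isolated singularity of multiplicity $\nu$ in $n\geq3$ variables.
\begin{enumerate}
\item[a)] Every integer from $1$ to $\lfloor\nu/2\rfloor$ is the Saito number of a germ in $\Top(p)$.
\item[b)] If $p$ is invertible and $n\geq4$, the same holds for every integer from $1$ to $\nu-2$. In particular, the Saito numbers of $\Top(p)$ form an interval.
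\item[c)] If $p$ is invertible, $n\geq5$ and $\nu\geq4$, this interval is $\{1,\ldots,\nu-1\}$.
\end{enumerate}
\end{maintheorem}

Thus the bound $\nu/2$ is special to plane curves. For the direct analogues of the curves treated in \cite{GH} we obtain the full answer in every dimension.

\begin{maintheorem}\label{THEO3}
Let $p=x_1^{a_1}+\cdots+x_n^{a_n}$ with $n\geq3$ and $3\leq a_1\leq\cdots\leq a_n$. Then
\[
\{\sai(f):f\in\Top(p)\}=
\begin{cases}
\{1,\ldots,a_1-2\}&\text{if $n=3$ and $a_1=a_2=a_3$,}\\
\{1,\ldots,a_1-1\}&\text{otherwise.}
\end{cases}
\]
\end{maintheorem}

The idea of reading $\mu-\tau$ from the multiplication by $f-E(f)$ in the Milnor algebra, $E$ being the Euler field, is classical \cite{Wahl,LP,GHP}. What we add is a way to prescribe the kernel of this multiplication exactly, although the algebra moves with $f$, and to control the orders of the corresponding vector fields.

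We do not settle the question for arbitrary classes. We expect the Saito numbers of every quasi-homogeneous class to form an interval, but for general weights we only prove part a) of Theorem \ref{THEO2}.

\section{Saito modules with prescribed cofactors.}

In this section we prove Theorem \ref{THEO1}, in a more precise form that will be needed later.

\subsection{Cofactors of logarithmic vector fields.}

We write $\partial_i=\partial/\partial x_i$, $J(f)=(\partial_1f,\ldots,\partial_nf)$ and $M(f)=\OO/J(f)$. The space of homogeneous polynomials of degree $j$ is denoted by $S_j$, with $S_j=0$ for $j<0$. The \emph{order} of an ideal is the least order of its elements.

The class $\Top(f)$ is the $\mu$-homotopy class of \cite[Definition 2.1]{Hertling}. For $n=2$ it is the usual topological class. We will use the following result of Fern\'andez de Bobadilla and Pe\l{}ka.

\begin{theorem}[\cite{FP}]\label{equimult}
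The multiplicity is constant in a continuous family of isolated hypersurface singularities with constant Milnor number.
\end{theorem}

Since the singular point is isolated, every $\theta\in\Der(-\log f)$ vanishes at the origin. The derivatives of $f$ form a regular sequence, so the fields that annihilate $f$ are generated by the Hamiltonian fields $\partial_if\,\partial_j-\partial_jf\,\partial_i$. Hence
\begin{equation}\label{ham}
\theta(f)=0\ \Longrightarrow\ \ord(\theta)\geq\nu-1,
\end{equation}
and one of the Hamiltonian fields has order exactly $\nu-1$. With Theorem \ref{equimult} this gives
\begin{equation}\label{bounds}
1\leq\sai(f')\leq\nu-1\qquad\text{for all } f'\in\Top(f).
\end{equation}

If $\theta(f)=uf$, we call $u$ the \emph{cofactor} of $\theta$. The cofactors form the ideal
\[
\cof(f)=(J(f):f).
\]
The quotient $\OO/\cof(f)$ is isomorphic to the ideal $fM(f)$ of the Gorenstein algebra $M(f)$. It has dimension $\mu-\tau$ and, if it is not zero, it has a one-dimensional socle. In other words, $\cof(f)$ is the unit ideal or a Gorenstein ideal.

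By Macaulay's duality, the Gorenstein ideals containing $\mm^{c+1}$ are exactly the ideals
\[
\Ann(\varphi)=\{u\in\OO:\varphi(u\OO)=0\},
\]
where $\varphi$ is a non-zero linear form on $\OO$ vanishing on $\mm^{c+1}$.

\subsection{Weighted filtrations.}

Fix positive rational weights $w_1,\ldots,w_n$ for the variables. For $h\in\OO$, let $v(h)$ be the least weight of a monomial of $h$. The \emph{initial form} of $h$ is the sum of its terms of weight $v(h)$. If $w_-$ and $w_+$ are the smallest and the largest weight, then
\begin{equation}\label{compare}
w_-\,\ord(h)\leq v(h)\leq w_+\,\ord(h).
\end{equation}
The next lemma is standard. We will apply it both to the weights of a quasi-homogeneous polynomial and to the usual degree.

\begin{lemma}\label{division}
Let $h_1,\ldots,h_n\in\mm$ have initial forms $\bar h_1,\ldots,\bar h_n$ which are a regular sequence. Then every $h\in(h_1,\ldots,h_n)$ can be written as $h=\sum\eta_ih_i$ with
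\[
v(\eta_i)\geq v(h)-v(h_i).
\]
Consequently, the graded algebra associated with $\OO/(h_1,\ldots,h_n)$ is $\C[x]/(\bar h_1,\ldots,\bar h_n)$.
\end{lemma}

\begin{proof}
Take $h=\sum\eta_ih_i\neq0$ and set $\lambda=\min_i\,(v(\eta_i)+v(h_i))$. If $\lambda<v(h)$, the terms of weight $\lambda$ give a homogeneous relation between the $\bar h_i$. This relation is a combination of the Koszul relations. We subtract from $(\eta_i)$ the same combination of the Koszul relations between the $h_i$. This does not change $h$, and it increases $\lambda$. The weights of monomials form a discrete set, so after finitely many steps $\lambda\geq v(h)$.
\end{proof}

From now on, $p$ is a quasi-homogeneous polynomial of weight $1$ with an isolated singularity of multiplicity $\nu$, and
\[
E=\sum_i w_ix_i\partial_i,\qquad \sigma=\sum_i(1-2w_i).
\]
We have $E(p)=p$, hence $\sai(p)=1$. The algebra $M(p)$ is graded Gorenstein, with socle in weight $\sigma$.

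Choose $i$ with $w_i=w_+$. The $x_i$-axis is not critical for $p$, so $p$ contains a monomial $x_i^ax_j$, where $j=i$ is allowed and $a\geq\nu-1$. Therefore
\begin{equation}\label{topweight}
(\nu-1)\,w_+<1,\qquad\text{that is,}\qquad 1-2w_+>(\nu-3)\,w_+ .
\end{equation}
Setting $N=(n-1)(\nu-3)$, we deduce
\begin{equation}\label{sigma}
\sigma>n(\nu-3)\,w_+,\qquad \sigma-1\geq(n-1)(1-2w_+)-2w_->Nw_+-2w_- .
\end{equation}

Let $f=p+g$ with $v(g)>1$. The initial form of $\partial_if$ is $\partial_ip$, of weight $1-w_i$. By Lemma \ref{division}, the graded algebra of $M(f)$ is $M(p)$. The same holds for $p+tg$, $t\in[0,1]$, so $f\in\Top(p)$. Finally,
\begin{equation}\label{euler}
f-E(f)=g-E(g),
\end{equation}
so $f$ and $g-E(g)$ have the same class in $M(f)$.

\subsection{Construction of germs with prescribed cofactors.}

\begin{proposition}\label{realization}
Let $\varphi$ be a linear form on $\OO$ vanishing on $J(p)+\mm^{c+1}$, and set $\lambda=\sigma-c\,w_+$. Suppose that
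\[
\lambda>1\qquad\text{and}\qquad\lambda>(c+1)\,w_+ .
\]
Then there exists a polynomial $g$ with $v(g)\geq\lambda$ such that $f=p+g$ belongs to $\Top(p)$ and
\[
\cof(f)=\Ann(\varphi).
\]
\end{proposition}

\begin{proof}
Choose monomials $e_1,\ldots,e_\mu$ which form a basis of $M(p)$, with $e_\mu$ the one of weight $\sigma$. Let $V$ be the span of those $e_i$ which have weight at least $\lambda$.

Let $g\in V$. Since $\lambda>1$, the graded algebra of $M(p+g)$ is $M(p)$. So the $e_i$ are a basis of $M(p+g)$ adapted to the weight filtration, and every germ of weight greater than $\sigma$ lies in $J(p+g)$. Let $\rho_g(h)$ be the coefficient of $e_\mu$ in the class of $h$. It is computed by linear algebra of constant rank in the finite-dimensional space $\OO/\{v>\sigma\}$, so it depends holomorphically on $g$.

Consider the bilinear form $\rho_g(hh')$ on $M(p+g)$. The number $\rho_g(e_ie_j)$ is zero if $v(e_i)+v(e_j)>\sigma$, and it equals $\rho_0(e_ie_j)$ if $v(e_i)+v(e_j)=\sigma$. The matrix of the form is thus block anti-triangular, and its anti-diagonal blocks are those of the perfect pairing of $M(p)$. Hence the form is non-degenerate, and the orthogonal of the subspace $\{v>c\,w_+\}$ is the subspace $\{v\geq\lambda\}$, which is $V$.

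By (\ref{compare}), the inequality $\lambda>(c+1)w_+$ gives $g\in\mm^{c+2}$. Therefore
\[
J(p+g)+\mm^{c+1}=J(p)+\mm^{c+1},
\]
and $\varphi$ is a linear form on $M(p+g)$ for \emph{every} $g\in V$. It vanishes on $\{v>c\,w_+\}$, because this ideal lies in $\mm^{c+1}$, again by (\ref{compare}). So there is a unique $G(g)\in V$ such that
\[
\rho_g\bigl(G(g)\,h\bigr)=\varphi(h)\qquad\text{for all } h\in\OO,
\]
and the map $G\colon V\to V$ is holomorphic.

We now look for $g\in V$ satisfying
\begin{equation}\label{implicit}
g-E(g)=\varepsilon\,G(g).
\end{equation}
The operator $1-E$ is diagonal on $V$, with eigenvalues $1-v(e_i)<0$. By the implicit function theorem at $(g,\varepsilon)=(0,0)$, equation (\ref{implicit}) has a solution for every small $\varepsilon$. Take one with $\varepsilon\neq0$, and put $f=p+g$. By (\ref{euler}) and (\ref{implicit}),
\[
\rho_g(fh)=\varepsilon\,\varphi(h)\qquad\text{for all } h\in\OO .
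\]
Since the form is non-degenerate, $uf\in J(f)$ if and only if $\varphi(u\OO)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THEO1}]
Write $\cof=\Ann(\varphi)$, with $\varphi$ vanishing on $\mm^{c+1}$. We have $J(p)\subset\mm^{\nu-1}\subset\mm^{c+1}$. As $n\geq2$ and $\nu-3\geq c+2$, the inequalities (\ref{sigma}) give
\[
\sigma>(2c+4)\,w_+\qquad\text{and}\qquad\sigma-1>c\,w_+ .
\]
So Proposition \ref{realization} applies.
\end{proof}

\section{Range of the Saito number on quasi-homogeneous classes.}

To produce Gorenstein ideals of a given order we use the strong Lefschetz property of monomial complete intersections, due to Stanley and to Watanabe.

\begin{theorem}[\cite{Stanley,Watanabe}]\label{lefschetz}
Let $A=\C[x]/(x_1^{b_1},\ldots,x_n^{b_n})$ with the usual grading, $\delta=\sum(b_i-1)$ and $\ell=x_1+\cdots+x_n$. The multiplication $\ell^e\colon A_j\to A_{j+e}$ is injective if $2j+e\leq\delta$ and surjective if $2j+e\geq\delta$.
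\end{theorem}

\subsection{Saito numbers for arbitrary weights and for invertible polynomials.}

For $k\geq1$, let $\varphi_k(h)$ be the coefficient of $(x_1\cdots x_n)^{k-1}$ in $\ell^{(n-2)(k-1)}h$, and set
\[
I_k=(x_1^k,\ldots,x_n^k)+\mm^{2k-1}.
\]

\begin{lemma}\label{box}
The form $\varphi_k$ vanishes on $I_k$, and the ideal $\Ann(\varphi_k)$ has order $k$.
\end{lemma}

\begin{proof}
The form $\varphi_k$ vanishes on the multiples of the $x_i^k$ and, for degree reasons, on $S_j$ for $j\neq2k-2$. So $\Ann(\varphi_k)$ is a homogeneous ideal containing $I_k$. Let $A=\C[x]/(x_1^k,\ldots,x_n^k)$. The monomial $(x_1\cdots x_n)^{k-1}$ spans the socle of $A$, so $u\in\Ann(\varphi_k)$ if and only if $\ell^{(n-2)(k-1)}u=0$ in $A$. For $j\leq k-1$ we have $A_j=S_j$, and this multiplication is injective on $A_j$ by Theorem \ref{lefschetz}. Thus $\Ann(\varphi_k)$ lies in $\mm^k$, and it contains $x_1^k$.
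\end{proof}

Recall that $N=(n-1)(\nu-3)$.

\begin{proposition}\label{criterion}
Let $1\leq k\leq\nu-2$. Suppose that $J(p)\subset I_k$ and that
\begin{equation}\label{numerical}
N\geq\max\{2k,\,3k-2\},\qquad n(\nu-3)\geq4k-3 .
\end{equation}
Suppose also that $N\geq3k-1$ or that $k=\nu-2$. Then there exists $f\in\Top(p)$ with $\sai(f)=k+1$.
\end{proposition}

\begin{proof}
Put $c=2k-2$ and $\lambda=\sigma-c\,w_+$. From (\ref{sigma}) and (\ref{numerical}),
\[
\lambda-1>(N-2k)\,w_+\geq0,\qquad \lambda>(4k-3-c)\,w_+=(c+1)\,w_+ .
\]
Proposition \ref{realization} and Lemma \ref{box} provide $f=p+g\in\Top(p)$ such that $v(g)\geq\lambda$ and $\cof(f)$ has order $k$. Let $r=f-E(f)$. By (\ref{euler}), $v(r)\geq\lambda$.

Let $u\in\cof(f)$. Then $ur\in J(f)$ and $v(u)\geq kw_-$. By Lemma \ref{division} there is a vector field $\eta_u=\sum\eta_i\partial_i$ such that $\eta_u(f)=ur$ and
\[
v(\eta_i)\geq kw_-+\lambda-1+w_i\geq 2w_-+\sigma-1-c\,w_+>(N-2k+2)\,w_+ ,
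\]
where the last step is (\ref{sigma}). By (\ref{compare}),
\begin{equation}\label{ordeta}
\ord(\eta_u)\geq N-2k+3\geq k+1 .
\end{equation}
The field $\theta_u=uE+\eta_u$ satisfies $\theta_u(f)=uE(f)+ur=uf$, and its order is at least $k+1$.

Any logarithmic field with cofactor $u$ differs from $\theta_u$ by a field annihilating $f$. By (\ref{ham}), the difference has order at least $\nu-1\geq k+1$. Hence $\sai(f)\geq k+1$.

If $k=\nu-2$, equality follows from (\ref{bounds}). If $N\geq3k-1$, then (\ref{ordeta}) gives $\ord(\eta_u)\geq k+2$. For $u$ of order $k$, the field $\theta_u$ then has order exactly $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THEO2}]
The value $1$ is taken by $p$. We obtain the other values, written $k+1$ with $k\geq1$, from Proposition \ref{criterion}.

a) Here $\nu\geq2k+2$. Then $k\leq\nu-2$ and $J(p)\subset\mm^{\nu-1}\subset I_k$. Moreover
\[
n(\nu-3)\geq N\geq2(2k-1)\geq3k-1\geq2k ,
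\]
which gives all the required inequalities.

b) Every monomial of an invertible polynomial has the form $x_i^ax_j$, where $j=i$ is allowed and $a\geq\nu-1$. Its derivatives are divisible by $x_i^{\nu-2}$. Hence $J(p)\subset I_k$ for all $k\leq\nu-2$. If $n\geq4$ and $k\leq\nu-3$, then $N\geq3k$ and $n(\nu-3)\geq4k$, so the value $k+1$ is taken. By (\ref{bounds}), the only other possible value is $\nu-1$. So the values form an interval.

c) It remains to treat $k=\nu-2\geq2$. As $n\geq5$, we have
\[
N\geq4(k-1)\geq\max\{2k,\,3k-2\},\qquad n(\nu-3)\geq5(k-1)\geq4k-3 ,
\]
so the value $\nu-1$ is taken.
\end{proof}

\begin{remark}
For $n=3$, the ideal $\Ann(\varphi_k)$ has $\dim S_k-\dim S_{k-2}=2k+1$ independent elements of degree $k$. The Saito module maps onto the ideal of cofactors. Therefore the surface constructed above with Saito number $k+1$ has a Saito module that needs at least $2k+1$ generators, whereas two always suffice for a plane curve.
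\end{remark}

\subsection{Saito numbers in the class of $x_1^{a_1}+\cdots+x_n^{a_n}$.}

Let $p=\sum x_i^{a_i}$ with $n\geq3$ and $3\leq a_1\leq\cdots\leq a_n$, so that $w_i=1/a_i$ and $\nu=a_1$. We call the case $n=3$, $a_1=a_2=a_3$ \emph{exceptional}.

For surfaces, the largest Saito numbers require perturbations of $p$ whose order is too low for Proposition \ref{realization}. We reach them by filtering $M(f)$ with the powers of $\mm$ instead of the weights.

\begin{proposition}\label{brieskorn}
Let $1\leq k\leq a_1-2$, and assume $k\leq a_1-3$ in the exceptional case. Then there exists $f\in\Top(p)$ with $\sai(f)=k+1$.
\end{proposition}

\begin{proof}
Let $A=\C[x]/(x_1^{a_1-1},\ldots,x_n^{a_n-1})$, with the usual grading. Set
\[
\delta=\sum_i(a_i-2),\qquad e=\delta-2k+2 .
\]
Then
\[
e-a_n=\sum_{i<n}(a_i-2)-2k\geq0 .
\]
Equality holds only if $n=3$ and $a_1=a_2=k+2$. We call this the \emph{border case}. In it, $a_3>a_2$ by hypothesis.

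Let $G$ be obtained from $\ell^e$ by deleting the monomials divisible by some $x_i^{a_i-1}$. Every monomial of $G$ has weight greater than $1$. This is clear if $e>a_n$. In the border case, such a monomial has degree $a_3$ and is divisible by $x_1$ or $x_2$, and these variables are heavier than $x_3$. So there is a polynomial $g$, with the same monomials as $G$, such that $g-E(g)=G$. For a small $\varepsilon\neq0$ we put
\[
f=p+\varepsilon g\in\Top(p),\qquad\text{so that}\qquad f-E(f)=\varepsilon G .
\]

For the usual degree, the initial form of $\partial_if$ is $a_ix_i^{a_i-1}$. The only exception is $i=3$ in the border case, where it is $a_3x_3^{a_3-1}+\varepsilon\,\partial_3g$, with $\partial_3g\in(x_1,x_2)$. In all cases these forms are a regular sequence, of degrees $a_i-1$. By Lemma \ref{division}, the $\mm$-adic graded algebra $A^\varepsilon$ of $M(f)$ is the quotient of $\C[x]$ by them. The algebras $A^\varepsilon$ have the same Hilbert function as $A^0=A$, and $G=\ell^e$ in $A$. Maximal rank is an open condition, so Theorem \ref{lefschetz} shows that, for small $\varepsilon$,
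\begin{equation}\label{maxrank}
G\colon A^\varepsilon_j\to A^\varepsilon_{j+e}\quad\text{is injective for $j\leq k-1$ and surjective for $j\geq k-1$.}
\end{equation}
Note also that $A^\varepsilon_j=S_j$ for $j\leq k$, because $k\leq a_1-2$.

\emph{Lower bound.} Let $u\in\cof(f)$, that is, $uG\in J(f)$. If $u\neq0$, the initial form of $u$ is killed by $G$ in $A^\varepsilon$, so $\ord(u)\geq k$ by (\ref{maxrank}). Lemma \ref{division} gives a field $\eta_u$ with $\eta_u(f)=\varepsilon uG$ and
\begin{equation}\label{ordeta2}
\ord(\eta_u)\geq k+e-(a_n-1)\geq k+1 .
\end{equation}
The field $\theta_u=uE+\eta_u$ has cofactor $u$ and order at least $k+1$. By (\ref{ham}), every field with cofactor $u$ has order at least $\min\{k+1,a_1-1\}=k+1$. Hence $\sai(f)\geq k+1$.

\emph{Upper bound.} If $k=a_1-2$, it follows from (\ref{bounds}). Assume $k\leq a_1-3$. Then $e>a_n$, and (\ref{ordeta2}) gives $\ord(\eta_u)\geq k+2$. It is enough to find a cofactor of order exactly $k$. By the symmetry of the Hilbert function,
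\[
\dim A^\varepsilon_{k+e}=\dim A^\varepsilon_{k-2}=\dim S_{k-2}<\dim S_k=\dim A^\varepsilon_k .
\]
So there is a non-zero $u_0\in S_k$ with $u_0G\in\mm^{k+e+1}M(f)$. The surjectivity in (\ref{maxrank}), in all degrees $j\geq k+1$, gives
\[
G\,\mm^{k+1}M(f)=\mm^{k+e+1}M(f).
\]
Thus $u_0G=u_1G$ in $M(f)$ for some $u_1\in\mm^{k+1}$, and $u_0-u_1$ is a cofactor of order $k$.
\end{proof}

\subsection{Saito numbers of ordinary multiple points of surfaces.}

It remains to exclude the value $a_1-1$ in the exceptional case, for every germ of the class. The next lemma is an instance of the bounds on Hilbert functions that underlie the theory of compressed algebras \cite{Iarrobino}. We include a proof, since the ideal need not be homogeneous.

\begin{lemma}\label{compressed}
Let $j\geq1$. A Gorenstein ideal $\cof\subset\OO$ containing $\mm^{2j}$ has order at most $j$.
\end{lemma}

\begin{proof}
Suppose that $\cof\subset\mm^{j+1}$, and put $K_i=(\cof:\mm^i)$. By duality in the Gorenstein algebra $\OO/\cof$, we have $\dim K_i/\cof=\dim\OO/(\cof+\mm^i)$. Hence
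\[
\dim K_{j+1}/K_j=\dim S_j .
\]
On the other hand, $K_j$ contains both $\mm^j$ and $x_1K_{j+1}$. So $K_{j+1}/K_j$ is a quotient of $P/x_1P$, where $P$ is the ideal $K_{j+1}/\mm^j$ of $\OO/\mm^j$. As $P$ is finite-dimensional, $P/x_1P$ has the same dimension as the kernel of $x_1$ on $P$. This kernel lies in $\mm^{j-1}/\mm^j$. Therefore $\dim S_j\leq\dim S_{j-1}$, which is false for $n\geq2$.
\end{proof}

\begin{proposition}\label{ordinary}
Let $a\geq3$. Every $f\in\Top(x_1^a+x_2^a+x_3^a)$ satisfies $\sai(f)\leq a-2$.
\end{proposition}

\begin{proof}
By Theorem \ref{equimult}, $f$ has multiplicity $a$. Its three derivatives have order at least $a-1$, and their intersection number is $\mu=(a-1)^3$. An intersection number is at least the product of the orders, with equality only if the initial forms have no common zero outside the origin \cite[Section 12.4]{Fulton}. So the initial forms of the derivatives are a regular sequence of forms of degree $a-1$. Lemma \ref{division} applies, and it gives $\mm^{3a-5}\subset J(f)$.

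Let $E=\frac1a\sum x_i\partial_i$. Then $r=f-E(f)$ lies in $\mm^{a+1}$, so
\[
\cof(f)=(J(f):r)\supset\mm^{2(a-3)} .
\]
If $\cof(f)\neq\OO$, then $a\geq4$ and Lemma \ref{compressed} applies with $j=a-3$. In both cases there is a cofactor $u$ of some order $i\leq a-3$. By Lemma \ref{division}, $ur=\eta(f)$ for a field $\eta$ of order at least $i+(a+1)-(a-1)=i+2$. The field $uE+\eta$ is logarithmic, and its order is $i+1\leq a-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THEO3}]
The value $1$ is taken by $p$, and the other listed values are taken by Proposition \ref{brieskorn}. No further value occurs, by (\ref{bounds}) and, in the exceptional case, by Proposition \ref{ordinary}.
\end{proof}

\begin{example}
In multiplicity $4$, the Saito numbers are $1,2$ in the class of $x^4+y^4+z^4$, and $1,2,3$ in the class of $x^4+y^4+z^5$. In the first class the value $2$ is taken by $x^4+y^4+z^4+x^2y^2z^2$, whose ideal of cofactors is $\mm$. In the second class the value $3$ comes from the border case $k=2$, $e=5$. For that germ, no tangent vector field has smaller order than the Hamiltonian ones.
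\end{example}

\end{document}
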